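\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{sledst}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{prb}[theor]{Problem}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\cK{\mathcal K}\def\cN{\mathcal N}

\begin{document}
\title{On the Cusps and Nodes of a Plane Map with Given Newton Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a generic pair of Laurent polynomials with given Newton polygons containing the origin defines a map with only folds, cusps and nodes, unless each polygon is one of two small triangles, and we count the cusps and the nodes. We also treat the local singularities for supports with gaps.
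\end{abstract}
\tableofcontents

\section{Introduction}

By Whitney's theorem \cite{W}, the singularities of a generic smooth map between surfaces are folds, cusps and transversal pairs of folds, which we call nodes. For compact complex surfaces, cusps and nodes are counted by characteristic classes. Neither statement applies directly to a map $F=(f,g)\colon(\C^*)^2\to\C^2$ whose components are generic among polynomials with given Newton polygons. There may be too few monomials for the usual transversality argument, the map need not be proper, and its discriminant can be very singular at infinity.

Farnik, Jelonek and Ruas \cite{FJR} treated generic polynomials of given degrees. They proved Whitney's theorem for such maps and counted the cusps and nodes. El Hilany \cite{H} studied general polygons by tropical methods, which give the Newton polygon of the discriminant.

Esterov \cite{E} developed a method for counting multisingularities of projections of generic toric complete intersections, under additional assumptions on the polytopes. Voorhaar \cite{V} computed the total $\delta$-invariant of a plane projection of a complete intersection curve. Recently Esterov, Vladimirov and Yuran \cite{EVY} proved Whitney's theorem, and counted the singularities, for a coordinate projection of a surface in $(\C^*)^3$ under mild conditions on its Newton polytope. They chose this setting as a simpler substitute for the question about a pair of polynomials with prescribed Newton polygons, which they describe as difficult.

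We answer the latter question. Constant terms do not affect singularities, so we work with polygons that contain the origin. A lattice triangle is called {\it small} if its vertices are its only boundary lattice points and it has at most one interior lattice point. Up to affine automorphisms of $\Z^2$, there are two small triangles: the unimodular one and $\conv\{(1,0),(0,1),(-1,-1)\}$.

\begin{theor}\label{intro}
Let $P$ and $Q$ be two-dimensional lattice polygons containing the origin, not both small triangles. For generic $f$ and $g$ with these Newton polygons, the map $(f,g)\colon(\C^*)^2\to\C^2$ has only folds, cusps and nodes. The numbers of cusps and nodes are given by formulas (\ref{cusps}) and (\ref{nodes}) of Theorem \ref{count}.
\end{theor}

\begin{rem}
Nothing is assumed about the relative position of the polygons. Some exception is necessary: for two unimodular triangles the conclusion can fail (Example \ref{bad}). For the other pairs of small triangles we prove that all singular germs are folds and cusps, and that both formulas hold if nodes are counted by the $\delta$-invariant. We do not decide whether three folds, or a cusp and another critical point, can then share their value.
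\end{rem}

\begin{exa}\label{bideg}
Let $f$ and $g$ be generic polynomials of bidegree $(a,b)$, where $a,b\geqslant1$. Then the map $(f,g)\colon\C^2\to\C^2$ has
$$10ab-6a-6b+2\ \text{ cusps and }\ \binom{4ab-a-b-1}{2}-14ab+10a+10b-6\ \text{ nodes}.$$
This follows from Example \ref{computed} and Corollary \ref{plane}.
\end{exa}

\noindent{\bf Methodology and structure of the paper.}
If a degenerate fiber exists for generic coefficients, it can be differentiated with respect to them. As in the classical proof of projective biduality, this forces three of its critical points, possibly infinitely near, to be collinear in the monomial embedding. Rank conditions of this kind also underlie \cite{EVY}. We exclude such triples using only one of the two polygons. Cusps are then counted as zeros of a $1$-form on the critical curve, and nodes by the genus formula for the discriminant, as in \cite{FJR}. The singularities at infinity are described by chains of lattice indices. This device comes from the forking paths singularities of \cite{E} and their use in \cite{V}; we extend it to chains that begin with lattices of rank one.

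Section \ref{prelim} recalls the standard tools. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. Section \ref{further} treats maps of $\C^2$ and lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Newton Polygons and Plane Curves}
Put $T=(\C^*)^2$. Throughout, $r$ denotes a primitive covector on $\Z^2$. For a lattice polygon or a finite set $K\subset\Z^2$, let $K^r$ be the subset on which $r$ is maximal, and let $\ell_K(r)$ be the lattice length of $\conv K^r$. We write
$$K\cdot L=\sum_r\ell_K(r)\max r(L),\qquad I(K)=1+\frac12\Big(K\cdot K-\sum_r\ell_K(r)\Big).$$
The symmetric pairing $K\cdot L$ is the lattice mixed area, and $K\cdot K$ is twice the Euclidean area of $\conv K$. If $K$ is two-dimensional, $I(K)$ is its number of interior lattice points.

An {\it end} of a curve $C\subset T$ is a puncture of its normalization. The {\it degree} of a function at an end is the order of its pole, which is negative for a zero.

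\begin{theor}[see \cite{Kh}]\label{toric}
Let $C\subset T$ be a reduced curve with Newton polygon $K$. Let $\bar C$ be its closure in a smooth complete toric surface compatible with $K$.
\begin{enumerate}
\item The curve $\bar C$ avoids the fixed points, and $\chi(\mathcal O_{\bar C})=1-I(K)$.
\item The vectors $(\deg x_1,\deg x_2)$ of those ends for which they are positive multiples of $r$ add up to $\ell_K(r)\,r$.
\item If $C$ is smooth and the edge truncations of its equation have simple roots in $\C^*$, then $\bar C$ is smooth and transversal to the boundary, and $\chi(C)=-K\cdot K$.
\end{enumerate}
\end{theor}

We also need a local formula. Let a reduced curve germ in the $(Z,Y)$-plane have branches that meet $\{Z=0\}$ with finite multiplicities $G_1,G_2,\ldots$, and let $Y_i(Z)$ be all its Puiseux roots. The formulas of Milnor and Teissier (see \cite{Wa}) give
\begin{equation}\label{delta}
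2\delta=\sum_{i\neq j}\ord_Z(Y_i-Y_j)-\sum_k(G_k-1).
\end{equation}

\subsection{Folds and Cusps}\label{folds}
Let $F$ be a holomorphic map of smooth surfaces. Suppose that at a critical point $x$ it has rank one, and that its Jacobian $J$ satisfies $dJ\neq0$. In suitable local coordinates the fiber through $x$ has the ideal $(z_1,z_2^n)$, where $2\leqslant n\leqslant\infty$ and $z_2^\infty=0$. We call $n$ the {\it local degree}.

Adding $J$ to this ideal gives $(z_1,z_2^{n-1})$. Hence $F-F(x)$ vanishes to order $n-1$ along the critical curve. By Whitney's criterion \cite{W}, which also holds for holomorphic maps (see \cite{FJR}), $x$ is a fold if $n=2$ and a cusp if $n=3$.

We call $F$ {\it stable} if the critical points in each critical fiber form a single fold, a single cusp, or a pair of folds with transversal images (a {\it node}).

\subsection{Generic Coefficients}
The properties that we prove are constructible conditions on the coefficients $c_m$ of $f$ and $g$, defined over $\Q$. We may therefore assume that {\it the $c_m$ are algebraically independent over $\Q$}.

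For each $m$, choose a derivation $\partial_m$ of the field $\C$ with $\partial_mc_m=c_m$ that kills all other coefficients. It kills every number that is algebraic over those other coefficients. Derivations act on polynomials and Puiseux series coefficientwise.

A complex point of an irreducible variety $V$ defined over $\bar\Q$ is {\it generic} if its coordinates have transcendence degree $\dim V$. A polynomial over $\bar\Q$ that vanishes at such a point vanishes on $V$. The images of such a point under all derivations of $\C$ fill the tangent space of $V$.

\section{The Main Result}\label{main}

\subsection{Dramatis Person\ae}
\begin{itemize}
\item[--] $A,B\subset\Z^2\setminus\{0\}$, finite sets, each spanning $\R^2$;
\item[--] $f=\sum_{a\in A}c_ax^a$ and $g=\sum_{b\in B}c_bx^b$, with generic coefficients indexed by the disjoint union $A\sqcup B$;
\item[--] $F=(f,g)\colon T\to\C^2$, and $(u,w)$, the coordinates in the target;
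\item[--] $J=\sum_{a,b}\det(a,b)\,c_ac_b\,x^{a+b}$, the logarithmic Jacobian of $F$;
\item[--] $N=\conv\{a+b\mid\det(a,b)\neq0\}$, the Newton polygon of $J$, and $\ell(r)=\ell_N(r)$;
\item[--] $\Sigma=\{J=0\}\subset T$, the critical curve;
\item[--] $D\subset\C^2$, the closure of $F(\Sigma)$;
\item[--] $\alpha=\max r(A)$ and $\beta=\max r(B)$, for a given $r$.
\end{itemize}

\subsection{Statement of the Problem}
We say that $A$ and $B$ {\it come from polygons} $P$ and $Q$ if these polygons contain $0$, and $A$ and $B$ are their sets of non-zero lattice points. The problem is to decide whether $F$ is stable, and to find the number $\cK$ of its cusps and the number
$$\cN=\sum_{q\in F(\Sigma)}\delta(D,q)-\cK .$$
For a stable map, $\cN$ is the number of nodes. Generic coefficients alone do not guarantee stability.

\begin{exa}\label{bad}
1. The map $\big(c_1x_1+c_2x_2,\ (c_3+c_4x_2)/x_1\big)$ comes from two unimodular triangles. It contracts the line $c_1x_1+c_2x_2=-c_2c_3/c_4$ to a point.

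2. For $F=\big(x_1+x_2,\ x_2^2(4x_1+x_1^6)\big)$ we have $F(1+\theta,1-\theta)=(2,\ 5-10\theta^4+\ldots)$. So the local degree at $(1,1)$ is $4$. Every map with the same supports is obtained from this one by rescaling the coordinates in the source and the target.
\end{exa}

\subsection{Statement of the Main Result}

\begin{theor}\label{local}
If $|A|+|B|\geqslant5$, then every critical point of $F$ is a fold or a cusp.
\end{theor}

\begin{theor}\label{stable}
If $A$ and $B$ come from polygons that are not both small triangles, then $F$ is stable.
\end{theor}

Now let $A$ and $B$ come from polygons $P$ and $Q$. To every $r$ we assign the following $\ell(r)$ vectors. They will turn out to be the vectors $(\deg u,\deg w)$ of the ends of $\Sigma$.
\begin{center}
\begin{tabular}{l|l|l}
 & ordinary vectors & shifted vectors\\ \hline
$\alpha\neq0,\ \beta\neq0$ & $\ell(r)$ copies of $(\alpha,\beta)$ & none\\
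$\alpha\neq0,\ \beta=0$ & $\ell_B(r)$ copies of $(\alpha,0)$ & $\ell_A(r)$ copies of $(\alpha-1,0)$\\
$\alpha=0,\ \beta\neq0$ & $\ell_A(r)$ copies of $(0,\beta)$ & $\ell_B(r)$ copies of $(0,\beta-1)$\\
$\alpha=0,\ \beta=0$ & $\ell(r)$ copies of $(0,0)$ & none
\end{tabular}
\end{center}

\begin{defin}
Let $\sigma$ be the total number of shifted vectors, and let $\tau$ be the total number of zero vectors, ordinary or shifted. Add to the list one multiple of $(-1,0)$ and one of $(0,-1)$ so that the sum becomes zero. These multiples will turn out to be non-negative. Let $\Pi$ be the lattice polygon, possibly degenerate, for which $\ell_\Pi(v)\,v$ is the sum of the listed vectors of direction $v$, for every primitive $v$.
\end{defin}

If $r$ carries a zero vector, then $P^r$ and $Q^r$ are edges. By {\it row $i$} of a polygon we then mean its lattice points at lattice distance $i$ from this edge.

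\begin{defin}
A covector $r$ that carries a zero vector is {\it resonant} if rows $0$, $1$, $2$ of $P$ together consist of three points, and those of $Q$ form a translate of this triple. Let $\rho$ be the number of resonant covectors.
\end{defin}

Suppose now that $\alpha\beta\neq0$ and $\ell(r)>0$, and put $G=\gcd(\alpha,\beta)$. Define the {\it depth} of $a\in A$ as $(\alpha-r(a))/G$, and that of $b\in B$ as $(\beta-r(b))/G$. For real $s\geqslant0$, let $\Lambda_s(r)\subset\Z^2$ be the lattice generated by the points of depth at most $s$.

\begin{defin}\label{index}
If $\Lambda_s(r)$ has rank two, let $i_r(s)$ be its index in $\Z^2$. If $\Lambda_s(r)=\Z m_0$, then $A^r=\{a\}$ and $B^r=\{b\}$ are proportional vectors, and we put
$$i_r(s)=\sum_{r'}\ell(r')\,|r'(m_0)|.$$
The sum is over all $r'$ such that $A^{r'}=\{a\}$, $B^{r'}=\{b\}$, $r'(a)r(a)>0$ and $\Lambda_s(r')$ has rank one. Finally, set
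$$\varepsilon(r)=G\int_0^\infty\big(i_r(s)-1\big)\,ds-(G-1).$$
\end{defin}

The integrand is a step function that vanishes for large $s$.

\begin{theor}\label{count}
Let $A$ and $B$ come from polygons that are not both unimodular triangles. Then
\begin{gather}
\cK=N\cdot N+A\cdot B-\sigma-\tau-\rho,\label{cusps}\\
\cN=I(\Pi)-I(N)-\cK-\rho-\frac12\sum_{r:\ \alpha\beta\neq0}\ell(r)\,\varepsilon(r).\label{nodes}
\end{gather}
Moreover, $\varepsilon(r)=0$ unless $A^r$ and $B^r$ are two proportional vectors, and $\rho=0$ unless both polygons are triangles.
\end{theor}

\begin{exa}\label{computed}
1. For polynomials of degrees $d$ and $e$, the polygon $N$ is a standard triangle of size $L=d+e-2$. We have $A\cdot B=de-1$, $\tau=2L$ and $\sigma=\rho=\varepsilon=0$. The polygon $\Pi$ is a right triangle with legs $Ld$ and $Le$. Hence
$$\cK=L^2-2L+de-1,\qquad 2(\cN+\cK)=L^2(de-2)+L-L\gcd(d,e).$$
These are the numbers found in \cite{FJR}.

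2. For $P=Q=[0,a]\times[0,b]$, the polygon $N$ is the rectangle $[1,2a]\times[1,2b]$ with a unimodular triangle cut off at $(2a,2b)$. We have $A\cdot B=2ab-1$, $\tau=2a+2b-2$ and $\sigma=\rho=\varepsilon=0$. The polygon $\Pi$ is a standard triangle of size $4ab-a-b$. This gives Example \ref{bideg}.

3. For $P=Q=\conv\{(1,0),(0,1),(-1,-1)\}$ we have $N=-P$ and $\cK=3+3=6$. Each edge of $N$ has $\alpha=\beta=2$ and $\varepsilon=2$, so $\cN=10-1-6-3=0$. This is as it should be for a map of degree $3$.
\end{exa}

\section{Proof of the Main Result}\label{proofs}

Theorems \ref{local} and \ref{stable} are proved in Subsections \ref{s1} and \ref{s2}. The ends of $\Sigma$ are studied in Subsections \ref{s3} and \ref{s4}, and Theorem \ref{count} is proved in Subsection \ref{s5}.

Every lattice polygon has a unimodular triangulation. We use two consequences. First, the polygon has a lattice point at distance one from each edge. Second, its monomials {\it separate} every subscheme of length two in $T$, that is, they span its algebra of functions.

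\subsection{The Critical Curve and Its Fibers}\label{s1}

\begin{lemma}\label{crit}
The map $F$ has rank at least one everywhere, $dJ\neq0$ on $\Sigma$, and $f$ and $g$ have finitely many critical points. The edge truncations of $J$ have simple roots.
\end{lemma}

\begin{proof}
Since $A$ and $B$ span $\R^2$, the Jacobi matrix at a fixed point is a surjective linear function of the coefficients. So the first claims follow from Sard's theorem.

An edge truncation is, up to a monomial, a polynomial in one variable $y$ that is bilinear in $(c_a)$ and $(c_b)$. A multiple root would give it a square factor in $\Q[c_m,y^{\pm1}]$. By bilinearity this factor involves no $c_m$. It then divides the coefficient of each product $c_ac_b$, which is a monomial, so it is a unit.
\end{proof}

Locally on $\Sigma$, choose a non-vanishing pair $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1df+\lambda_2dg=0$ as a covector on $T$. Put
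$$k_a=\lambda_1c_ax^a\quad(a\in A),\qquad k_b=\lambda_2c_bx^b\quad(b\in B).$$
For $q=(u_0,w_0)$, let $S_q$ be the scheme $\{f=u_0,\ g=w_0,\ J=0\}$.

\begin{lemma}\label{key}
On $S_q$ we have $k_m=\lambda_1\,\partial_mu_0+\lambda_2\,\partial_mw_0$ for all $m\in A\sqcup B$. In particular, all the functions $\lambda_1x^a$ and $\lambda_2x^b$ lie in the linear span of $\lambda_1$ and $\lambda_2$.
\end{lemma}

\begin{proof}
In the local ring of $T$ at a point of $S_q$, write $F-q=z_1M_1+z_2^nM_2$ with vector functions $M_1,M_2$, as in Subsection \ref{folds}. The ideal of $S_q$ is $(z_1,z_2^{n-1})$. Modulo this ideal, every derivation $\partial$ of the local ring satisfies $\partial(F-q)\equiv(\partial z_1)M_1$. Taking $\partial=\partial/\partial z_1$ shows that $\lambda\cdot M_1\equiv0$. Taking $\partial=\partial_m$ then gives $\lambda\cdot\partial_m(F-q)\equiv0$, which is the claim.
\end{proof}

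\begin{lemma}\label{three}
Let $S\subset S_q$ have length three. Suppose that the monomials of $A\cup\{0\}$ separate each subscheme of length two in $S$, and so do those of $B\cup\{0\}$. Then $\lambda_1$ and $\lambda_2$ are invertible on $S$. Moreover, each of these two sets of monomials spans a space of dimension two on $S$.
\end{lemma}

\begin{proof}
The function $\lambda_2$ cannot vanish on a subscheme of length two. Otherwise $\lambda_1$ would be invertible there, and all $x^a$ would be constant on it by Lemma \ref{key}.

Suppose that $\lambda_2$ is not invertible. Then the ideal $\lambda_2\mathcal O_S$ has dimension two, and as a module it is the algebra of a subscheme of length two. Hence it is spanned by $\lambda_2$ and the $\lambda_2x^b$. It does not contain $\lambda_1$, so we have three independent functions, against Lemma \ref{key}. The same argument applies to $\lambda_1$. The last claim now follows from Lemma \ref{key}.
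\end{proof}

\subsection{Excluding Degenerate Fibers}\label{s2}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume that $|A|\geqslant3$. Suppose that the local degree at $x$ is at least $4$, possibly infinite. Then $S_{F(x)}$ contains a subscheme $S$ of length three supported at $x$. Lemma \ref{three} applies, since $A$ and $B$ span $\R^2$. In particular, $df$ and $dg$ are non-zero at $x$.

In logarithmic coordinates centered at $x$, parametrize the level curve of $f$ as
$$\theta v+(\kappa\theta^2/2+\kappa'\theta^3/6+\ldots)\,v',$$
where $v,v'$ is a basis. On this curve $S=\{\theta^3=0\}$, and both $f$ and $g$ are constant modulo $\theta^4$. With $\xi=\langle m,v\rangle$ and $\eta=\langle m,v'\rangle$, the monomial with exponent $m$ restricts to
$$x^m\Big(1+\xi\theta+(\xi^2+\kappa\eta)\frac{\theta^2}2+(\xi^3+3\kappa\xi\eta+\kappa'\eta)\frac{\theta^3}6+\ldots\Big).$$
By Lemma \ref{three}, there are constants $\mu_A,\mu_B$ such that
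\begin{equation}\label{parabola}
\xi^2+\kappa\eta=\mu_A\xi\ \text{ on }A,\qquad \xi^2+\kappa\eta=\mu_B\xi\ \text{ on }B.
\end{equation}

{\it Case $\kappa=0$.} The function $\xi$ takes only two values on the set $A\cup\{0\}$, so $v$ can be chosen integral and primitive. In suitable monomial coordinates,
$$f=f_0(y)+z^{\mu_A}f_1(y),\qquad g=g_0(y)+z^{\mu_B}g_1(y),\qquad\mu_A\mu_B\neq0 .$$
The equations $df(v)=dg(v)=0$ give a common root of $f_1$ and $g_1$. This is impossible for independent coefficients.

{\it Case $\kappa\neq0$.} The set $A\cup\{0\}$ lies on a non-degenerate parabola, and $\xi$ is injective on it. At most two parabolas pass through four such points, so this one is defined over $\bar\Q$. We may therefore choose $v$ and $v'$ algebraic, and then $\kappa$ is algebraic.

The numbers $e_m=c_mx^m$ satisfy $\sum_Ae_a\xi=\sum_Be_b\xi=0$. Their transcendence degree is at least $|A|+|B|-2$, because together with $x$ they determine the $c_m$. So they form a generic point of this linear space. The coefficients of $\theta^3$ give
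$$\frac{\sum_Ae_a(\xi^3+3\kappa\xi\eta)}{\sum_Ae_a\eta}=-\kappa'=\frac{\sum_Be_b(\xi^3+3\kappa\xi\eta)}{\sum_Be_b\eta}.$$
The two fractions are thus equal on the whole linear space. They involve disjoint sets of variables, so both are constant. Hence $\xi^3+3\kappa\xi\eta$ is a linear combination of $\xi$ and $\eta$ on $A$. By (\ref{parabola}), $-2\xi^3$ is then a combination of $\xi$ and $\xi^2$ on $A$. This is impossible, since $\xi$ takes at least three distinct non-zero values on $A$.
\end{proof}

\begin{lemma}\label{tangent}
If $A$ and $B$ come from polygons, then two distinct points of $S_q$ have non-proportional covectors $\lambda$.
\end{lemma}

\begin{proof}
Otherwise we may take the two covectors equal, say with $\lambda_1\neq0$. By Lemma \ref{key} every $x^a$ takes the same value at the two points, so the points coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
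By Lemma \ref{tangent}, it is enough to show that no $S_q$ contains a subscheme $S$ of length three. Suppose that one does, and assume that $Q$ is not a small triangle. By Lemma \ref{three}, the monomials of $Q$ span a two-dimensional space $W\subset\mathcal O_S$. Their ratios generate the three-dimensional algebra $\mathcal O_S$. So for a lattice point $m\in Q$, the space $x^{-m}W$ is not a subalgebra.

Among any five lattice points, two have a lattice midpoint. Inspecting polygons with at most four lattice points, we see that either $Q$ contains three collinear lattice points, or it is a unimodular parallelogram.

In the first case, choose monomial coordinates $(y,z)$ in which $Q$ contains the exponents of $x^m$, $x^my$ and $x^my^2$. If $y$ were non-constant on $S$, then $x^{-m}W$ would be spanned by $1,y$ and would contain $y^2$, so it would be a subalgebra. In the second case, $x^{-m}W$ is spanned by $1,y,z,yz$ in suitable coordinates. If neither $y$ nor $z$ were constant, then $z$ would be a non-constant affine function of $y$, and again $y^2\in x^{-m}W$. So in both cases we may assume that $S\subset\{y=y_0\}$.

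Three consecutive powers of $z$ are independent on $S$, so they cannot all occur in $Q$. This forces $Q$ to have width one with respect to the exponent of $z$. For the parallelogram there is nothing to prove. In the first case, a lattice triangle with a base of length two and height $h\geqslant2$ has lattice points at heights $1$ and $2$. Indeed, its section at height $i$ contains $2(h-i)+1$ consecutive multiples of $1/h$, which is at least $h$ unless $i=h=2$. So $Q$ has no point at distance two or more from the line of the three points, and it has no points on both sides of it.

Replacing $z$ by $z^{-1}$ if needed, we can write $g=g_0(y)+zg_1(y)$. Since $g-w_0$ vanishes on $S$, we get $g_1(y_0)=0$ and $w_0=g_0(y_0)$. Thus $\partial_aw_0=0$ for all $a\in A$. Lemma \ref{key} gives $\lambda_1c_ax^a=\lambda_1\partial_au_0$ on $S$, and $\lambda_1$ is invertible. So all monomials of $P$ are constant on $S$, a contradiction.
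\end{proof}

\subsection{Ends of the Critical Curve with $\alpha\beta=0$}\label{s3}
From now on we work under the hypotheses of Theorem \ref{count}. They imply that $|A|+|B|\geqslant5$, so Theorem \ref{local} applies.

Given $r$, choose monomial coordinates $(t,y)$ in which $r$ is the exponent of $t$. Put $X=1/t$, write $f=\sum t^if_i(y)$ and $g=\sum t^kg_k(y)$, and denote $y\,\partial/\partial y$ by a prime. Up to sign,
\begin{equation}\label{jac}
J=\sum_{i,k}t^{i+k}\big(if_ig_k'-kg_kf_i'\big).
\end{equation}
By Lemma \ref{crit}, the $\ell(r)$ ends of direction $r$ have the form $y=y_0+O(X)$, where $y_0$ is a root of the leading coefficient of (\ref{jac}), and $X$ is a local parameter. We write $\deg du$ for the degree of $t\,du/dt$.

If $\beta=0$, then $Q^r$ is an edge through the origin. So $g_0$ contains $y$ or $y^{-1}$, and $g_{-1}\neq0$. The same holds for $f$ if $\alpha=0$.

\begin{lemma}\label{side}
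The non-zero vectors $(\deg u,\deg w)$ of the ends are those listed in Section \ref{main}. If $\alpha\neq0=\beta$ and an end has a non-zero vector, then $\deg dw=-1$, and no other point or end of $\Sigma$ has the same image in $\mathbb P^1\times\mathbb P^1$.
\end{lemma}

\begin{proof}
Let $\alpha\beta\neq0$. If $f_\alpha$ and $g_\beta$ are monomials, the vector is clearly $(\alpha,\beta)$. Otherwise the leading coefficient of $J$ is $\alpha f_\alpha g_\beta'-\beta g_\beta f_\alpha'$. It has no common root with $f_\alpha g_\beta$, so the vector is again $(\alpha,\beta)$.

Let $\alpha\neq0=\beta$. Then
$$t^{-\alpha}J=\alpha f_\alpha g_0'+X\big((\alpha-1)f_{\alpha-1}g_0'+\alpha f_\alpha g_{-1}'+g_{-1}f_\alpha'\big)+O(X^2).$$
At the $\ell_B(r)$ roots of $g_0'$ we get $u\sim f_\alpha(y_0)t^\alpha$ and $w=g_0(y_0)+g_{-1}(y_0)X+\ldots$, with $g_{-1}(y_0)\neq0$. At the $\ell_A(r)$ roots of $f_\alpha$, solving for $y$ to first order gives
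\begin{equation}\label{shifted}
u=\frac{E}{\alpha g_0'}\,t^{\alpha-1}+\ldots,\qquad w=g_0-\frac{(\alpha-1)E}{\alpha f_\alpha'}\,X+\ldots,\qquad E=f_{\alpha-1}g_0'-g_{-1}f_\alpha'.
\end{equation}
Here all functions are evaluated at $y_0$. We have $E\neq0$, because $y_0$ does not depend on the coefficients of $g_{-1}$.

In both cases $w$ tends to $w_0=g_0(y_0)$. For $b\in B$ we have $\partial_bw_0=c_by_0^j$ if $x^b=y^j$, and $\partial_bw_0=0$ if $b\notin B^r$. Hence $w_0\neq0$, and $w_0$ determines $r$ and $y_0$. The case $\alpha=0\neq\beta$ is symmetric. The ends with $\alpha=\beta=0$ have limits in $(\C^*)^2$, as we check below. This gives the list of vectors, and shows that no other end has the same limit.

Finally, suppose that a point of $\Sigma$ has the image $(0,w_0)$. Lemma \ref{key} for $b\notin B^r$ gives $\lambda_2=0$. The same lemma for $a\in A$ then gives $\lambda_1=0$, which is impossible.
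\end{proof}

The remaining $\tau$ ends are called {\it finite}. They are the ends with $\alpha=\beta=0$, and the shifted ends with $(\alpha,\beta)=(1,0)$ or $(0,1)$. Fix one of them, let $q=(u_0,w_0)$ be its limit, and rescale $y$ so that $y_0=1$. Write
$$\varphi=t^{-\alpha}(f-u_0)=\sum_{i\geqslant0}X^i\varphi_i(y),\qquad \psi=t^{-\beta}(g-w_0)=\sum_{i\geqslant0}X^i\psi_i(y).$$
The polynomials $\varphi_i$ and $\psi_i$ are supported on row $i$ of $P$ and $Q$. If $\alpha=\beta=0$, the leading coefficient of $J$ is $g_{-1}f_0'-f_{-1}g_0'$. From this, or from (\ref{shifted}), we obtain
\begin{equation}\label{V}
\varphi_0(1)=\psi_0(1)=0,\qquad \varphi_1(1)\psi_0'(1)=\psi_1(1)\varphi_0'(1).
\end{equation}
These equations define an irreducible variety $V$ of dimension $|A|+|B|-1$ in the space of pairs of polynomials supported on $P$ and $Q$. The coefficients of $(\varphi,\psi)$ together with $y_0$ determine the $c_m$, so {\it $(\varphi,\psi)$ is a generic point of $V$}. In particular, $u_0$, $w_0$ and the four factors in the last equation of (\ref{V}) are non-zero.

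\begin{lemma}\label{finite}
A finite end is a fold of a holomorphic extension of $F$ if $r$ is not resonant, and a cusp if $r$ is resonant. A resonant covector carries exactly one finite end, and exists only if both polygons are triangles.
\end{lemma}

\begin{proof}
By symmetry, let $\beta=0$. If $\alpha=0$, we use the chart $(X,y)$. If $\alpha=1$, we use the chart $(X,z)$ with $z=tf_1(y)$. In either chart $F$ is holomorphic. Up to a unit, its Jacobian restricts on $\{X=0\}$ to $g_{-1}f_0'-f_{-1}g_0'$ or to $zg_0'+g_{-1}f_1'$, respectively. This function has a simple zero at the limit point of the end. So Subsection \ref{folds} applies, and the local degree is the intersection multiplicity of $\varphi=0$ and $\psi=0$ at $(X,y)=(0,1)$.

The curve $\varphi=0$ is the graph
$$\log y=pX-\Big(\frac{\varphi_2}{\varphi_0'}+\frac{p^2}2\,\Theta_\varphi\Big)X^2+\ldots,\qquad p=-\frac{\varphi_1}{\varphi_0'},\qquad \Theta_\varphi=\frac{\varphi_0''}{\varphi_0'}-2\frac{\varphi_1'}{\varphi_1},$$
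with all values taken at $y=1$. The same holds for $\psi$, with the same $p\neq0$. If row $2$ of either polygon is non-empty, then by genericity the coefficients of $X^2$ differ, and we have a fold.

Otherwise we have a fold unless $\Theta_\varphi=\Theta_\psi$ on all of $V$. On $V$ the four polynomials $\varphi_0,\varphi_1,\psi_0,\psi_1$ vary independently up to scalars, subject to $\varphi_0(1)=\psi_0(1)=0$. So this identity makes each of the four quotients constant. In each polygon, row $0$ then has two points and row $1$ has one, with $y$-exponents $j_1,j_2$ and $j_3$, and $\Theta=j_1+j_2-2j_3$. Since $|j_1-j_2|=1$, the identity holds exactly when the two triples are translates, that is, when $r$ is resonant. In that case the equation for $y_0$ is a binomial of lattice length one, so there is one finite end.

Let $r$ be resonant. One of the polygons has further lattice points. Choose affine coordinates in which its rows $0$ and $1$ are $\{(0,0),(1,0)\}$ and $\{(1,1)\}$, and let $(k,h)$ be a further point, so $h\geqslant3$. The triangle with vertices $(0,0)$, $(1,0)$, $(k,h)$ contains $(1,1)$, so $1\leqslant k\leqslant h$. Its section $[2k/h,(2k+h-2)/h]$ at height two contains no integer, so $2k=h+1$. Hence the polygon is a triangle, and it contains $(2,3)$. The coefficient at this point enters the $X^3$-term of only one of the two graphs. Therefore the local degree is three.
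\end{proof}

\begin{lemma}\label{alone}
No other point or end of $\Sigma$ has the same image as a finite end.
\end{lemma}

\begin{proof}
A covector con-normal to $V$ at $(\varphi,\psi)$ is a function on the lattice points of $P$ and $Q$. It is a combination of the differentials of the equations (\ref{V}). So it vanishes beyond row $1$, and it is of one of two kinds:
\begin{itemize}
\item[(i)] in both polygons it is zero on row $1$ and constant on row $0$;
\item[(ii)] in both polygons it is a non-zero constant on row $1$ and a non-constant affine function on row $0$.
\end{itemize}

Suppose that $x\in\Sigma$ and $F(x)=q$. Apply an arbitrary derivation of $\C$ to the equations $\varphi(x)=\psi(x)=0$, and use $\lambda$ to eliminate the derivative of $x$. In the rescaled coordinates, this shows that $(\lambda_1x^m)_{m\in P}\oplus(\lambda_2x^m)_{m\in Q}$ is conormal to $V$. It vanishes nowhere on one of the polygons, so it is of kind (ii). Hence $\lambda_1\lambda_2\neq0$, and both polygons consist of two rows. As they are not both unimodular triangles, some row $1$ has two points or some row $0$ has three. Either condition forces $y(x)=1$. But then $\varphi(x)=X\varphi_1(1)\neq0$.

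Suppose that another end, of direction $r'$, has the limit $q$. It is also finite, so the truncations of $f-u_0$ and $g-w_0$ to the edges $P^{r'}$ and $Q^{r'}$ have a common simple root. Differentiating these two equations gives a conormal covector. Its support is exactly the set of lattice points of these two edges, and on each edge it is a geometric progression whose ratio is that root.

If it is of kind (i), then $r'=r$ and the root is $1$, so the two ends coincide. If it is of kind (ii), then $P^{r'}$ consists of row $1$ and of all but at most one point of row $0$. So in suitable affine coordinates row $0$ is $\{(0,0),(1,0)\}$, row $1$ is $\{(0,1)\}$, and $P$ lies in the positive quadrant. Any further lattice point would have two positive coordinates and would force $(1,1)\in P$. Hence $P$ is a unimodular triangle, and so is $Q$, contrary to the hypothesis.
\end{proof}

\subsection{Order of Contact at the Ends with $\alpha\beta\neq0$}\label{s4}
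Fix a primitive vector $(\alpha_0,\beta_0)$ with non-zero entries, and integers $k,l$ with $\alpha_0l-\beta_0k=1$. Introduce toric coordinates in the target by
$$u=Z^{-\alpha_0}Y^k,\qquad w=Z^{-\beta_0}Y^l.$$
On an end with $(\alpha,\beta)=G(\alpha_0,\beta_0)$, the function $Z$ has a zero of order $G$, and $Y$ has a finite non-zero limit. Such an end gives $G$ Puiseux series $x(Z)$, which we call {\it sheets}. A sheet is determined by its leading term. We write $o(Z^s)$ for a series of order greater than $s$.

\begin{utver}\label{fork}
Let $x$ be a sheet of direction $r$, and let $s\geqslant0$. The number of sheets $\tilde x$, including $x$, with $\tilde Y-Y=o(Z^s)$ equals $i_r(s)$.
\end{utver}

\begin{proof}
Let $M\subset A\sqcup B$ be the set of points of depth at most $s$. Let $F_M=(f_M,g_M)$ be the part of $F$ that consists of these monomials.

{\it Step 1: a necessary condition.} Along a sheet, $\lambda_1du+\lambda_2dw=0$. This means that
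$$\alpha_0\lambda_1u+\beta_0\lambda_2w=(k\lambda_1u+l\lambda_2w)\,\frac ZY\frac{dY}{dZ}.$$
We may therefore normalize $\lambda$ by $k\lambda_1u+l\lambda_2w=1$, and then $(\lambda_1u,\lambda_2w)\to(-\beta_0,\alpha_0)$. Apply $\partial_m$ to $F(x(Z))$ and pair the result with $\lambda$. The term containing $\partial_mx$ drops out, and we get
\begin{equation}\label{env}
\frac{\partial_mY}{Y}=k_m,\qquad k_a\sim-\beta_0\frac{c_ax^a}{u},\qquad k_b\sim\alpha_0\frac{c_bx^b}{w}.
\end{equation}
In particular, $\ord_Zk_m$ is the depth of $m$.

If $\tilde Y-Y=o(Z^s)$, then $\tilde k_m-k_m=o(Z^s)$ for every $m$. So the two sheets have the same set $M$, with the same depths, and
\begin{equation}\label{agree}
\tilde x^m/x^m\to1\quad\text{for all }m\in M.
\end{equation}

{\it Step 2: rank two.} Suppose that $\Lambda_s(r)$ has rank two. Then (\ref{agree}) says that $\tilde x/x$ tends to an element $\zeta$ of the group $\{\zeta\in T\mid\zeta^m=1\text{ for }m\in M\}$, whose order is $i_r(s)$.

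There is a non-proportional pair $(a,b)$ in $M$ with one member of depth zero. Hence the truncation of $J$ in the direction $r$ involves only monomials from $M$, and it is the same for $F$ and $F_M$. Since $F_M(\zeta x)=F_M(x)$, every $\zeta$ in the group occurs for exactly one sheet $\tilde x$.

Multiply all coefficients outside $M$ by a new variable $\gamma$. By Hensel's lemma, each sheet extends to a family whose coefficients are polynomial in $\gamma$, with constant leading term. As in (\ref{env}),
$$\frac{\gamma}{Y}\frac{\partial Y}{\partial\gamma}=\sum_{m\notin M}k_m=o(Z^s).$$
Thus $Y$ and $\tilde Y$ are independent of $\gamma$ modulo $o(Z^s)$. At $\gamma=0$ we have $\tilde x=\zeta x$ and $\tilde Y=Y$. So $\tilde Y-Y=o(Z^s)$ at $\gamma=1$.

{\it Step 3: rank one.} Let $\Lambda_s(r)=\Z m_0$ and $\xi=x^{m_0}$. By Step 1, the direction $r'$ of $\tilde x$ is one of those in Definition \ref{index}. All these directions have the same set $M$, and on their sheets
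$$u=f_M(\xi)\big(1+o(Z^s)\big),\qquad w=g_M(\xi)\big(1+o(Z^s)\big).$$
Hence $Z=R(\xi)(1+o(Z^s))$, where $R=f_M^{-l}g_M^k$ is asymptotic to $C\xi^n$ with $n\neq0$. The leading term of $\xi$ therefore determines $\xi$, and then $Y$, up to a factor $1+o(Z^s)$. So condition (\ref{agree}) is also sufficient.

There are $|n|$ possible leading terms. An end of direction $r'$ has $G'=|n\,r'(m_0)|$ sheets. Their leading terms are permuted by $t\mapsto\zeta t$ with $\zeta^{G'}=1$, which multiplies $\xi$ by $\zeta^{r'(m_0)}$. So each leading term of $\xi$ occurs on exactly $|r'(m_0)|$ of these sheets. Summing over the ends gives $i_r(s)$.
\end{proof}

\subsection{Counting the Cusps and the Nodes}\label{s5}

\begin{proof}[Proof of Theorem \ref{count}]
{\it Cusps.} Locally on $\Sigma$ we have $(du,dw)=(-\lambda_2,\lambda_1)\,\omega$, where the $1$-form $\omega$ vanishes exactly at the cusps, to first order. The zero scheme of $\lambda_2$ is the scheme $\{df=0\}\subset T$; let $\mu$ be its length. Counting the zeros of $du$ on $\Sigma$, and using $\chi(\Sigma)=-N\cdot N$, we obtain
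\begin{equation}\label{e1}
\cK+\mu=N\cdot N+\sum_{\text{ends}}\deg du .
\end{equation}

To find $\mu$, regard $x_1\partial f/\partial x_1$ and $x_2\partial f/\partial x_2$ as sections of the line bundle of $\conv A$ on a smooth toric surface. They have no common zero at a fixed point. On the boundary divisor of $r$, their common zeros are those of $\alpha f_\alpha$ and $f_\alpha'$. So there are none unless $\alpha=0$. If $\alpha=0$, the local equations are $-Xf_{-1}+O(X^2)$ and $f_0'+O(X)$, and there are $\ell_A(r)$ simple common zeros. Thus
\begin{equation}\label{e2}
\mu=A\cdot A-\sum_{\alpha=0}\ell_A(r).
\end{equation}

At a finite end, $dw/du=g'/f'$ has degree $\beta-\alpha$. By Lemma \ref{finite}, the larger of $\deg du$ and $\deg dw$ is $-1$, or $-2$ in the resonant case. Together with Lemma \ref{side}, this shows that $\deg du$ equals $\alpha$, decreased by one for each of the following properties that the end has: it is shifted; it is finite; it is finite and $r$ is resonant; it is ordinary and $\alpha=0\neq\beta$. Hence
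\begin{equation}\label{e3}
\sum_{\text{ends}}\deg du=N\cdot A-\sigma-\tau-\rho-\sum_{\alpha=0\neq\beta}\ell_A(r).
\end{equation}
If $\ell_A(r)>0$, then $\max r(N)=\alpha+\beta$, except that $\max r(N)=-1$ when $\alpha=\beta=0$. Therefore
\begin{equation}\label{e4}
A\cdot N=A\cdot A+A\cdot B-\sum_{\alpha=\beta=0}\ell_A(r).
\end{equation}
Equations (\ref{e1})--(\ref{e4}) give (\ref{cusps}).

{\it Nodes.} The forms $du$ and $dw$ have finitely many zeros on $\Sigma$, so neither $u$ nor $w$ is constant on a component. By Lemma \ref{tangent}, the map $\Sigma\to D$ is birational. By Lemma \ref{key}, no point of $\Sigma$ is mapped to $(0,0)$. So the zeros of $u$ and $w$ on $\Sigma$ contribute only vectors in the directions $(-1,0)$ and $(0,-1)$. By Lemma \ref{side} and Theorem \ref{toric}, the Newton polygon of $D$ is $\Pi$.

Let $\bar D$ be the closure of $D\cap(\C^*)^2$ in a smooth toric surface that is compatible with $\Pi$ and whose fan contains the four coordinate rays. Its normalization is the smooth completion of $\Sigma$. By Theorem \ref{toric},
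$$\sum_{q\in\bar D}\delta(\bar D,q)=I(\Pi)-I(N).$$
The sum on the left has three parts.
\begin{itemize}
\item[--] The points of $F(\Sigma)$ contribute $\cN+\cK$.
\item[--] By Lemmas \ref{side}, \ref{finite} and \ref{alone}, the limits of the ends with $\alpha\beta=0$ lie outside $F(\Sigma)$. They are smooth points of $\bar D$, except for $\rho$ ordinary cusps.
\item[--] For a sheet of direction $r$, Proposition \ref{fork} shows that the sum of $\ord_Z(\tilde Y-Y)$ over all other sheets is $\int_0^\infty(i_r(s)-1)\,ds$. By (\ref{delta}), the limits of the ends with $\alpha\beta\neq0$ therefore contribute $\frac12\sum\ell(r)\varepsilon(r)$.
\end{itemize}
This proves (\ref{nodes}).

{\it The last assertions.} The claim about $\rho$ is part of Lemma \ref{finite}. Let $\ell(r)>0$ and $\alpha\beta\neq0$, and suppose that $A^r$ and $B^r$ are not two proportional vectors. Then one of them, say $A^r$, contains two adjacent lattice points, so $\Lambda_0(r)$ has index $G$. If $G=1$, then $\varepsilon(r)=0$.

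Let $G>1$, so that $|\alpha|\geqslant2$. The triangle $\conv(A^r\cup\{0\})$ contains a non-zero lattice point at distance one from the line of $A^r$. By the maximality of $\alpha$, this forces $\alpha>0$, and the point has depth $1/G$. So $i_r(s)=G$ for $s<1/G$ and $i_r(s)=1$ afterwards. Again $\varepsilon(r)=0$.
\end{proof}

Theorem \ref{intro} follows from Theorems \ref{stable} and \ref{count}.

\section{Further Discussion}\label{further}

\subsection{Polynomial Maps of the Affine Plane}

\begin{sledst}\label{plane}
Let $P,Q\subset\R^2_{\geqslant0}$ both contain the standard triangle, and suppose that they are not both equal to it. Then a generic map $\C^2\to\C^2$ with these Newton polygons is stable. Its cusps and nodes are counted by (\ref{cusps}) and (\ref{nodes}).
\end{sledst}

\begin{proof}
The origin is a unimodular corner of both polygons, so they are not both small. The origin of the source is a regular point, since the linear part of $F$ is generic. The critical points on the axes are the finite ends of directions $(-1,0)$ and $(0,-1)$.

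These covectors are not resonant. Indeed, the two triples would share their edge and hence coincide, and then $\ell(r)=0$. By Lemmas \ref{finite} and \ref{alone}, the critical points on the axes are folds that share their values with no other critical point.
\end{proof}

\subsection{Supports with Gaps and Small Triangles}
Let $A$ and $B$ be arbitrary finite sets that together generate $\Z^2$, with the origin in the interior of both convex hulls. Then $\alpha\beta\neq0$ for all $r$, and the proof of Proposition \ref{fork} applies without change. For large $s$ it shows that $\Sigma\to D$ is birational. So formulas (\ref{cusps}) and (\ref{nodes}) hold with $\sigma=\tau=\rho=0$, although $\varepsilon(r)$ may now be non-zero for every edge of $N$.

For other supports with gaps, including those given by polygons that miss the origin, Theorem \ref{local} still applies. The analysis of Subsection \ref{s3} does not, and we do not obtain the numbers $\cK$ and $\cN$.

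For polygons containing the origin, Theorem \ref{intro} leaves the following question.

\begin{prb}
Let both polygons be small triangles, at least one of them with an interior lattice point. Is the generic map always stable?
\end{prb}

\end{document}
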